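\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\GProj}{\mathsf{GProj}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\sGProj}{\underline{\mathsf{GProj}}}
\DeclareMathOperator{\sGproj}{\underline{\mathsf{Gproj}}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Ab}{Ab}
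\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tac}{\mathsf{tac}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title[Finite CM type and noetherian functors]{Finite Cohen--Macaulay type, pure-injective objects, and noetherian functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nakamura's theorem, which characterizes the complete Gorenstein orders of finite Cohen--Macaulay type by decompositions of Gorenstein-projective modules and by the compactness of indecomposable pure-injective objects.
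We show that each condition amounts to the ascending chain condition on representable functors.
The proof needs neither the Ziegler topology, nor localization at prime ideals, nor the existence of Auslander--Reiten sequences, and it works for every module-finite Iwanaga--Gorenstein algebra over a complete noetherian local ring.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By the work of Ringel--Tachikawa \cite{RT74} and Auslander \cite{Aus76}, one can tell from the large modules over an Artin algebra whether it has finite representation type.
It does precisely when all modules split into finitely generated summands, and precisely when no indecomposable pure-injective module is infinitely generated; see \cite[\S 5.3.4]{Pre09}.
Nakamura \cite{Nak22}, in a paper with an appendix by Laking, obtained the following counterpart for Cohen--Macaulay (CM) representations.

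\begin{theorem}[{\cite[Theorem 1.2]{Nak22}}]\label{main}
For a Gorenstein order $A$ over a complete CM local ring $R$, the following are equivalent:
\begin{enumerate}[label=(\arabic*), font=\normalfont]
\item $A$ has finite CM representation type.
\item Each Gorenstein-projective right $A$-module is a direct sum of finitely generated Gorenstein-projective modules.
\item In the stable category $\sGProj A$ of Gorenstein-projective right $A$-modules, all indecomposable pure-injective objects are compact.
\end{enumerate}
\end{theorem}

The terminology is recalled in Section~\ref{prelim}.
The aim of this paper is to give a simpler proof of Theorem~\ref{main}.
The canonical module plays no role in the argument, so we prove the following more general statement, whose fourth condition ties the other three together.

\begin{theorem}\label{general}
Let $R$ be a commutative noetherian complete local ring and $A$ a module-finite $R$-algebra which is Iwanaga--Gorenstein. The following are equivalent:
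\begin{enumerate}[label=(\arabic*), font=\normalfont]
\item\label{fin} There are only finitely many isomorphism classes of indecomposable finitely generated Gorenstein-projective right $A$-modules.
\item\label{dec} Each Gorenstein-projective right $A$-module is a direct sum of finitely generated Gorenstein-projective modules.
\item\label{cpt} All indecomposable pure-injective objects of $\sGProj A$ are compact.
\item\label{noeth} On the category of compact objects of $\sGProj A$, every contravariant representable functor satisfies the ascending chain condition on subfunctors.
\end{enumerate}
\end{theorem}

We first recall what was known and how it was proved.
The equivalence \ref{fin}$\Leftrightarrow$\ref{dec} is due to Chen \cite{Che08} for Iwanaga--Gorenstein Artin algebras and to Beligiannis \cite[Theorem 4.20]{Bel11} for complete Gorenstein local rings.
Psaroudakis and Rump \cite[Corollary 5.14]{PR22} extended it to a larger class of Iwanaga--Gorenstein rings.
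Condition \ref{cpt} is the contribution of \cite{Nak22}, where \ref{cpt}$\Rightarrow$\ref{fin} is proved in two stages.
The first excludes non-isolated singularities. It transports a pure-injective object from the completion of $A$ at a non-maximal prime, by means of homotopy categories of flat modules and a theorem on complexes of cotorsion modules.
The second is a quasi-compactness argument in the Ziegler spectrum. It requires the pure-injectivity of compact objects, the existence of Auslander--Reiten sequences, and a test object obtained through local cohomology and minimal injective resolutions.
For \ref{fin}$\Rightarrow$\ref{dec}, that paper invokes Auslander's theorem that finite CM type forces an isolated singularity, together with a criterion for pure-semisimplicity from \cite{Bel00,Kra00}.

Our proof relies on none of these results. It has two steps.
The first (Proposition~\ref{Cohen}) works in any compactly generated triangulated category.
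If a representable functor is not noetherian, we factor out a subfunctor that is maximal among those which are not finitely generated. The injective envelope of the quotient is then given by a non-compact indecomposable pure-injective object.
This proves \ref{cpt}$\Rightarrow$\ref{noeth}, with no distinction between isolated and non-isolated singularities.
The second step is \ref{noeth}$\Rightarrow$\ref{fin}.
The chain condition allows us to embed each representable functor in $\sHom_A(-,L)$ for a module $L$ of \emph{finite length} (Lemma~\ref{Fitting}). Matlis duality then gives finiteness as it would over an Artin algebra (Proposition~\ref{finite}).
Of the remaining implications, \ref{fin}$\Rightarrow$\ref{noeth} holds because $R$ is noetherian, \ref{noeth}$\Rightarrow$\ref{dec} comes from decomposing injective functors, and \ref{dec}$\Rightarrow$\ref{cpt} is immediate.

Apart from textbook material, we quote two foundational results, both also used in \cite{Nak22}. They identify the pure-injective objects (Theorem~\ref{Krause}) and the compact objects (Theorem~\ref{Chen}).

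\begin{remark}
Several of the ideas have earlier sources.
The equivalence \ref{a}$\Leftrightarrow$\ref{b} in Proposition~\ref{Cohen} belongs to the theory of pure-semisimple triangulated categories of Beligiannis \cite[Theorem 9.3]{Bel00} and Krause \cite[Theorem 2.10]{Kra00}; see also \cite[Theorem 2.1]{Kra12}. We include a proof.
The proof of \ref{c}$\Rightarrow$\ref{a} there is modeled on Cohen's proof that a commutative ring with finitely generated prime ideals is noetherian \cite{Coh50}. Criteria of the same kind are known for pure-semisimple rings; see \cite[Chapter 11]{Pre88} and \cite{Cou11}.
Counting indecomposables by means of simple functors and maps to $A/\rad A$ is Auslander's method \cite{Aus74,Aus76}, and chain conditions on functors are also central to \cite{Che08,Bel11,PR22}.
Lemma~\ref{stable}\ref{dual} is a form of the Auslander--Reiten formula.
Finally, Lemma~\ref{Fitting} combines the proof of Fitting's lemma with a reduction to finite length in the spirit of \cite[Chapter 6]{Yos90}.
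It takes the place of the isolated singularity condition; for other ways of deriving that condition from finiteness assumptions, see \cite{HL02,HY26}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}

This section fixes notation and states the results that we quote.
Modules are right modules, and $\fmod A$ (resp.~$\proj A$) is the category of finitely generated (resp.~finitely generated projective) modules over a ring $A$.

\subsection{Pure-injectivity and functors on compact objects}\label{functors}

Let $\cT$ be a compactly generated triangulated category and $\cC$ its full subcategory of compact objects.
Then $\cC$ is an essentially small triangulated category, and idempotents split in it (\cite[Proposition 1.6.8]{Nee01}).
Write $\Mod\cC$ for the Grothendieck category of additive functors $\cC^\op\to\Ab$, and put
\[h_X:=\Hom_\cT(-,X)|_\cC\in\Mod\cC\qquad(X\in\cT).\]
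The functor $X\mapsto h_X$ sends triangles to long exact sequences, preserves direct sums, and reflects isomorphisms.
By Yoneda's lemma, the \emph{representable} functors $h_C$ with $C\in\cC$ generate $\Mod\cC$, and any morphism $h_C\to h_X$ equals $h_f$ for a unique $f\colon C\to X$.
An object $X\in\cT$ is \emph{pure-injective} if every $f\colon X\to Y$ for which $h_f$ is a monomorphism is a split monomorphism.

\begin{theorem}[{\cite[Theorem 1.8 and Corollary 1.9]{Kra00}}]\label{Krause}
The functor $X\mapsto h_X$ restricts to an equivalence from the pure-injective objects of $\cT$ to the injective objects of $\Mod\cC$.
\end{theorem}

Let $C\in\cC$. A subfunctor of $h_C$ is \emph{finitely generated} if it equals $\Img h_b$ for a morphism $b\colon B\to C$ in $\cC$.
As for modules, $h_C$ is \emph{noetherian}, meaning that its subfunctors satisfy the ascending chain condition, if and only if all of them are finitely generated.
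We use three standard facts on injective objects (\cite[Chapter V]{Ste75}):
\begin{itemize}
\item The injective envelope of a uniform functor is indecomposable. Here a nonzero functor is \emph{uniform} if any two nonzero subfunctors have nonzero intersection.
\item (Baer) A functor $E$ is injective if, for all $C\in\cC$ and $U\subseteq h_C$, each morphism $U\to E$ extends to $h_C$.
\item (Matlis, Gabriel) If all representable functors are noetherian, then each injective functor is a direct sum of indecomposable injective functors.
\end{itemize}

\begin{lemma}\label{coherent}
Let $C\in\cC$ and let $U,V$ be subfunctors of $h_C$.
\begin{enumerate}[label=(\arabic*), font=\normalfont]
\item\label{kernel} $U$ is finitely generated if and only if $U=\Ker h_f$ for a morphism $f\colon C\to C'$ in $\cC$, that is, if and only if $h_C/U$ embeds in a representable functor.
\item\label{meet} If $U$ and $V$ are finitely generated, then so is $U\cap V$.
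\item\label{extend} If $U$ is finitely generated and $X\in\cT$, then each morphism $U\to h_X$ extends to $h_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any morphism $b\colon B\to C$ in $\cC$, and likewise any $f\colon C\to C'$, fits into a triangle
\[\Sigma^{-1}C'\xrightarrow{a}B\xrightarrow{b}C\xrightarrow{f}C'\]
in $\cC$, and then $\Img h_b=\Ker h_f$. This gives \ref{kernel}.
Assertion \ref{meet} follows, since $h_C/(U\cap V)$ embeds in $h_C/U\oplus h_C/V$.
For \ref{extend}, let $U=\Img h_b$. The composite $h_B\to U\to h_X$ is $h_g$ for some $g\colon B\to X$ with $ga=0$. Hence $g=ub$ for some $u\colon C\to X$, and $h_u$ is the required extension.
\end{proof}

\subsection{Gorenstein-projective modules}\label{Gproj}

Let $A$ be an \emph{Iwanaga--Gorenstein} ring, that is, a two-sided noetherian ring whose injective dimension on either side is at most some integer $d\geq0$.
An acyclic complex $P$ of projective modules is \emph{totally acyclic} if $\Hom_A(P,F)$ is acyclic for all projective modules $F$.
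The modules $\Coker(P^{-1}\to P^0)$ arising from such complexes are called \emph{Gorenstein-projective}.
They form a category $\GProj A$, and the finitely generated ones form the subcategory
\begin{equation}\label{perp}
\Gproj A=\{M\in\fmod A\mid \Ext^i_A(M,A)=0\text{ for all }i>0\};
\end{equation}
see \cite[Lemmas 3.4 and 3.7]{Che11}.
In particular, a $d$th syzygy $\Omega^dN$ of any $N\in\fmod A$ lies in $\Gproj A$.

Let $\sHom_A(M,N)$ be the quotient of $\Hom_A(M,N)$ by the maps that factor through a projective module.
With these groups of morphisms, $\Gproj A\subseteq\GProj A$ give the \emph{stable categories} $\sGproj A\subseteq\sGProj A$.
Both are triangulated, and direct sums in $\sGProj A$ are given by direct sums of modules.
The homotopy category of totally acyclic complexes over $\proj A$ admits an equivalence
\begin{equation}\label{resolution}
\K_\tac(\proj A)\isoto\sGproj A,\qquad P\mapsto\Coker(P^{-1}\to P^0);
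\end{equation}
see \cite[Theorem 4.4.1]{Buc21}.
Note that $P\mapsto P^*:=\Hom_A(P,A)$ is a duality between $\K_\tac(\proj A)$ and $\K_\tac(\proj A^\op)$.

\begin{theorem}[{\cite[Theorem 4.1]{Che11}}]\label{Chen}
The category $\sGProj A$ is compactly generated. Its compact objects are, up to isomorphism, the direct summands of objects of $\sGproj A$.
\end{theorem}

\subsection{Decompositions over complete local rings}\label{KS}

Let $R$ and $A$ be as in Theorem~\ref{general}.
Since $R$ is complete, $\fmod A$ is a Krull--Schmidt category: each object is a finite direct sum of objects with local endomorphism rings. In particular, simple modules have projective covers. See \cite[(21.35)]{Lam01} and \cite[\S 4]{Kra15}.
A quotient of a local ring is local or zero, so $\sGproj A$ is Krull--Schmidt as well, and idempotents split in it (\cite[Corollary 4.4]{Kra15}).
By Theorem~\ref{Chen}, we may therefore identify $\sGproj A$ with the category of compact objects of $\sGProj A$.

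For infinite direct sums we have the theorem of Crawley, J\'onsson, and Warfield.

\begin{theorem}[{\cite[Theorem 1]{War69}}]\label{Warfield}
Let $(M_i)_{i\in I}$ be a family of countably generated modules with local endomorphism rings. Any direct summand of $\bigoplus_{i}M_i$ is a direct sum of modules each isomorphic to some $M_i$.
\end{theorem}

\begin{remark}\label{lift}
If $M\cong N$ in $\sGProj A$, then the identity map of $M$ factors through $N\oplus F$ for a free module $F$, so $M$ is a direct summand of $N\oplus F$.
By Theorem~\ref{Warfield}, non-isomorphic indecomposable non-projective modules in $\Gproj A$ thus remain non-isomorphic in $\sGproj A$, and they represent all of its indecomposable objects.
As $\proj A$ has only finitely many indecomposables up to isomorphism, Theorem~\ref{general}\ref{fin} holds if and only if the same is true of $\sGproj A$.
\end{remark}

\subsection{Gorenstein orders}\label{orders}

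Let $R$ be a complete CM local ring with canonical module $\omega_R$.
An \emph{$R$-order} is a nonzero module-finite $R$-algebra $A$ which is maximal CM over $R$.
It has \emph{finite CM representation type} if only finitely many indecomposables in $\fmod A$, up to isomorphism, are maximal CM over $R$.
It is \emph{Gorenstein} if $\omega_A:=\Hom_R(A,\omega_R)$ is a projective $A$-module; equivalently, $\add\omega_A=\add A$ on both sides (\cite[Lemma 2.15]{IW14}).

Let $A$ be a Gorenstein $R$-order.
A finitely generated $R$-module $M$ is maximal CM exactly when $\Ext_R^i(M,\omega_R)=0$ for all $i>0$ (\cite[Corollary 3.5.11]{BH98}).
Thus $\Hom_R(A,-)$ turns a finite injective resolution of $\omega_R$ into an injective resolution of $\omega_A$ on either side, and adjunction gives $\Ext^i_A(-,\omega_A)\cong\Ext^i_R(-,\omega_R)$.
Hence $A$ is Iwanaga--Gorenstein, and by \eqref{perp} the modules in $\Gproj A$ are exactly those modules in $\fmod A$ which are maximal CM over $R$.
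So Theorem~\ref{main} is a special case of Theorem~\ref{general}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

We begin with the step that does not involve the ring.

\begin{proposition}\label{Cohen}
Let $\cT$ be a compactly generated triangulated category and $\cC$ its subcategory of compact objects. The following are equivalent:
\begin{enumerate}[label=(\alph*), font=\normalfont]
\item\label{a} The functor $h_C$ is noetherian for every $C\in\cC$.
\item\label{b} Every object of $\cT$ is a direct sum of compact objects.
\item\label{c} Every indecomposable pure-injective object of $\cT$ is compact.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{a}$\Rightarrow$\ref{b}:
By Lemma~\ref{coherent}\ref{extend} and Baer's criterion, $h_X$ is injective for every $X\in\cT$. So $h_X$ is a direct sum of indecomposable injective functors $E_i$.
Each $E_i$ is the injective envelope of any of its nonzero subfunctors, hence of one of the form $h_C/U$ with $C\in\cC$.
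By Lemma~\ref{coherent}\ref{kernel}, $h_C/U$ embeds in a representable functor. The latter is injective, so it has $E_i$ as a direct summand.
Therefore $E_i\cong h_{C_i}$ for some $C_i\in\cC$.
The inclusions $h_{C_i}\to h_X$ come from morphisms $C_i\to X$. The induced morphism $\bigoplus_iC_i\to X$ is invertible, since its image in $\Mod\cC$ is.

\ref{b}$\Rightarrow$\ref{c}: A direct sum which is indecomposable has just one nonzero term.

\ref{c}$\Rightarrow$\ref{a}:
Suppose that $h_C$ has subfunctors which are not finitely generated.
The union of a chain of such subfunctors is not finitely generated either, so Zorn's lemma gives a maximal one, say $U$. Clearly $U\neq h_C$.
Any two subfunctors properly containing $U$ are finitely generated. By Lemma~\ref{coherent}\ref{meet} so is their intersection, which therefore differs from $U$.
Thus $h_C/U$ is uniform.
By Theorem~\ref{Krause}, its injective envelope is $h_X$ for an indecomposable pure-injective object $X$.
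If $X$ were compact, then $U$ would be finitely generated by Lemma~\ref{coherent}\ref{kernel}. Hence \ref{c} fails.
\end{proof}

From now on, $R$ and $A$ are as in Theorem~\ref{general}, $\mm$ is the maximal ideal of $R$, and
\[\cT:=\sGProj A,\qquad \cC:=\sGproj A.\]
The category $\cC$ is $R$-linear, and its groups of morphisms are finitely generated $R$-modules.
Additive functors on $\cC$ therefore take values in $R$-modules, and morphisms between them are $R$-linear.
Let $D:=\Hom_R(-,E_R(R/\mm))$, where $E_R(R/\mm)$ is the injective envelope of $R/\mm$.
This functor is an exact duality on $R$-modules of finite length, and we apply it to functors objectwise.
Finally, we extend the notation $h_N$ to all $N\in\fmod A$ by setting
\[h_N:=\sHom_A(-,N)|_\cC\in\Mod\cC.\]

\begin{lemma}\label{stable}
The functors $h_N$ have the following properties.
\begin{enumerate}[label=(\arabic*), font=\normalfont]
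\item\label{half} If $K\subseteq N$ in $\fmod A$, then $h_K\to h_N\to h_{N/K}$ is exact.
\item\label{rep} The functor $h_N$ is representable for every $N\in\fmod A$.
\item\label{dual} If $L\in\fmod A$ has finite length over $R$, then $Dh_L\cong\Hom_\cC(B,-)$ for some $B\in\cC$.
\item\label{test} $h_{A/\rad A}(M)\neq0$ for every indecomposable object $M$ of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\cC$ with $\K_\tac(\proj A)$ through \eqref{resolution}, and write $\Hom_\K$ for homotopy classes of chain maps.
Let $P$ correspond to the module $M$.
The $0$-cocycles of $\Hom_A(P,N)$ are the maps $M\to N$, and the $0$-coboundaries are those that extend along $M\hookrightarrow P^1$.
By total acyclicity, the latter are exactly the maps that factor through a projective module. Hence
\[h_N(P)\cong\HH^0\Hom_A(P,N),\]
naturally in $P$ and $N$. The long exact cohomology sequence now gives \ref{half}.

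\ref{rep}: Let $Q\in\K_\tac(\proj A)$ correspond to $\Omega^dN\in\Gproj A$. Since $\Hom_A(P,F)$ is acyclic for projective $F$, dimension shifting gives natural isomorphisms
\[h_N(P)\cong\HH^d\Hom_A(P,\Omega^dN)\cong h_{\Omega^dN}(P[-d])\cong\Hom_\K(P[-d],Q)\cong\Hom_\K(P,Q[d]).\]

\ref{dual}: The terms of $P$ lie in $\proj A$, so
\[D\Hom_A(P,L)\cong D(L\otimes_AP^*)\cong\Hom_{A^\op}(P^*,DL).\]
The $A^\op$-module $DL$ has finite length over $R$, so it is finitely generated. By \ref{rep} for $A^\op$, the functor $h_{DL}$ is represented by some $Q\in\K_\tac(\proj A^\op)$.
Taking $\HH^0$ above, we obtain
\[Dh_L(P)\cong h_{DL}(P^*)\cong\Hom_\K(P^*,Q)\cong\Hom_\K(Q^*,P),\]
naturally in $P$.

\ref{test}: We may take $M$ to be an indecomposable non-projective module.
Choose a surjection $p\colon M\to S$ onto a simple module.
If $p$ factored through a projective module, it would lift to the projective cover $F$ of $S$. The lift $M\to F$ would be surjective, hence split, and we would get $M\cong F$.
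So $h_S(M)\neq0$. It remains to note that $S$ is a direct summand of $A/\rad A$.
\end{proof}

The next lemma makes Lemma~\ref{stable}\ref{dual} applicable when $R$ has positive dimension.

\begin{lemma}\label{Fitting}
Assume that $h_C$ is noetherian for every $C\in\cC$. Then, for each $N\in\fmod A$, the functor $h_N$ embeds in $h_L$ for some $L\in\fmod A$ of finite length over $R$.
\end{lemma}

\begin{proof}
Choose a submodule $K\subseteq N$ maximal with the property that $h_N\to h_{N/K}$ is a monomorphism, and put $L:=N/K$.
It suffices to show that every $x\in\mm$ acts nilpotently on $L$.
By Lemma~\ref{stable}\ref{rep}, we have $h_L\cong h_C$ with $C\in\cC$.
Both $h_C$ and $L$ are noetherian. After replacing $x$ by a power, we may thus assume that $\Ker x=\Ker x^2$ holds on $h_C$ and on $L$.

The equality on $h_C$ shows that $x^2g\mapsto xg$ is a well-defined morphism $x^2h_C\to h_C$.
By Lemma~\ref{coherent}\ref{extend}, it extends to $h_u$ for some $u\in\End_\cC(C)$. Taking $g=1_C$, we get $x(1_C-xu)=0$.
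Since $\End_\cC(C)$ is module-finite over $R$, its Jacobson radical contains $xu$, so $1_C-xu$ is invertible.
Hence $x1_C=0$, that is, $x$ annihilates $h_L$.

The equality on $L$ shows that $x\colon xL\to x^2L$ is bijective. So the inclusion $x^2L\subseteq L$ factors as
\[x^2L\isoto xL\subseteq L\xrightarrow{\;x\;}L,\]
and therefore induces the zero morphism $h_{x^2L}\to h_L$.
By Lemma~\ref{stable}\ref{half}, $h_L\to h_{L/x^2L}$ is a monomorphism. The maximality of $K$ now forces $x^2L=0$.
\end{proof}

\begin{proposition}\label{finite}
If $h_C$ is noetherian for every $C\in\cC$, then $\cC$ has only finitely many indecomposable objects up to isomorphism.
\end{proposition}

\begin{proof}
The \emph{support} of an additive functor on $\cC$, of either variance, is the set of isomorphism classes of indecomposable objects at which it is nonzero.
A simple covariant functor $T$ has at most one element in its support.
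Indeed, let $X,Y$ be indecomposable, $0\neq s\in T(X)$, and $0\neq t\in T(Y)$.
Each of $s$ and $t$ generates $T$, so there are $f\colon X\to Y$ and $g\colon Y\to X$ with $T(f)s=t$ and $T(g)t=s$.
Then $1_X-gf$ is not invertible. As $\End_\cC(X)$ is local, $gf$ is invertible, and so $X\cong Y$.

By Lemma~\ref{stable}\ref{test}, it suffices to prove that $H:=h_{A/\rad A}$ has finite support.
This functor is representable by Lemma~\ref{stable}\ref{rep}, hence noetherian. So it has a subfunctor $U$ that is maximal among those of finite support.
Suppose that $F:=H/U$ is nonzero.
By Lemma~\ref{coherent}\ref{kernel} and Lemma~\ref{Fitting}, there are embeddings
\[F\hookrightarrow h_C\hookrightarrow h_L\]
with $C\in\cC$ and $L$ of finite length over $R$.
Thus the values of $F$ have finite length, and by Lemma~\ref{stable}\ref{dual}, $DF$ is a nonzero quotient of some $\Hom_\cC(B,-)$.
Being generated by one element, $DF$ has a simple quotient $T$ by Zorn's lemma.
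Then $DT$ is a nonzero subfunctor of $DDF\cong F$ with the same support as $T$.
Its preimage in $H$ has finite support and properly contains $U$, a contradiction. Hence $H=U$.
\end{proof}

It remains to put the two propositions together.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
By \S\ref{orders}, we need only prove Theorem~\ref{general}.
Proposition~\ref{Cohen} gives \ref{dec}$\Rightarrow$\ref{cpt}$\Rightarrow$\ref{noeth}, because the objects of $\sGproj A$ are compact.
Proposition~\ref{finite} and Remark~\ref{lift} give \ref{noeth}$\Rightarrow$\ref{fin}.

\ref{fin}$\Rightarrow$\ref{noeth}:
Let $G\in\cC$ be the direct sum of representatives of the finitely many indecomposable objects. Every object of $\cC$ is a direct summand of some $G^n$.
Hence a subfunctor $U\subseteq h_C$ is determined by the submodule $U(G)$ of the noetherian $R$-module $\Hom_\cC(G,C)$, and $h_C$ is noetherian.

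\ref{noeth}$\Rightarrow$\ref{dec}:
Let $M\in\GProj A$. By Proposition~\ref{Cohen}, we have $M\cong\bigoplus_iC_i$ in $\cT$ with $C_i\in\Gproj A$.
By Remark~\ref{lift}, the module $M$ is a direct summand of $(\bigoplus_iC_i)\oplus F$ with $F$ free.
Decomposing $A$ and each $C_i$, we write the latter module as a direct sum of modules in $\Gproj A$ with local endomorphism rings.
By Theorem~\ref{Warfield}, $M$ is also such a direct sum.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
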